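\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CP}{\mathcal{O}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\title[Partial automorphisms twisted by vector bundles: a short proof]
{A short proof of the structure theorems for Cuntz--Pimsner algebras of partial automorphisms twisted by vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
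\subjclass[2020]{37A55, 46L08, 46L55}
\keywords{Partial automorphisms, Cuntz--Pimsner algebras, continuous fields, ideals, traces}

\begin{document}

\begin{abstract}
Kettner proved three structure theorems for the Cuntz--Pimsner algebra of a partial automorphism twisted by a vector bundle. The fixed point algebra of the gauge action is a continuous field of matrix and UHF algebras. For a free action, the ideals are parametrised by the invariant open sets. For a free action and a line bundle, the tracial states are parametrised by the invariant probability measures. We derive all three directly from the defining relations, using local orthonormal bases of the bundle and one commutator identity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The construction of Pimsner \cite{Pimsner}, in the general form due to Katsura \cite{Katsura04}, turns a $C^*$-correspondence $\E$ into a $C^*$-algebra $\CP(\E)$ carrying a circle action. Crossed products by the integers and the Cuntz algebras \cite{Cuntz} are the two basic examples. One obtains a common generalisation from a homeomorphism of a space $X$ and a vector bundle over $X$: the correspondence consists of the sections of the bundle, and the homeomorphism twists the left action of functions. These algebras were studied by Vasselli \cite{Vasselli} for the identity map, and by Adamo, Archey, Forough, Georgescu, Jeong, Strung and Viola \cite{Adamo} for homeomorphisms of compact metric spaces.

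In \cite{KettnerI}, Kettner allowed $X$ to be locally compact and replaced the homeomorphism by a partial automorphism $\theta$. He showed that the fixed point algebra $\CP(\E)^0$ is a continuous $C_0(X)$-algebra and found its fibers \cite[Theorem 3.28]{KettnerI}. For free $\theta$ he then determined all ideals of $\CP(\E)$ \cite[Theorem 4.16]{KettnerI}, extending the known result for partial crossed products \cite{ELQ,Exel}. For line bundles over compact spaces he also determined the tracial states \cite[Proposition 4.23]{KettnerI}. Traces for bundles of higher rank, which we do not discuss, are treated in \cite{KettnerII}.

The proofs in \cite{KettnerI} draw on a good deal of general theory. The fibers are computed from Katsura's analysis of the cores and Pedersen's results on pushouts \cite{Pedersen}, and continuity comes from a criterion of Dadarlat \cite{Dadarlat}. The description of the ideals combines an averaging lemma for free partial actions with inductive limits of correspondences and exact sequences of Cuntz--Pimsner algebras. The last of these rest on the classification of gauge-invariant ideals in \cite{Katsura07}. The ideals can also be approached through Kwa\'sniewski's theorem on Hilbert bimodules \cite[Theorem 2.5]{Kwasniewski}, or through the uniqueness theorem of Carlsen, Kwa\'sniewski and Ortega \cite{CKO}. One then has to identify a dual dynamical system and apply a uniqueness theorem to each quotient.

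The purpose of this paper is to prove Kettner's three results without any of these tools. From the theory of Cuntz--Pimsner algebras we take only the definition, the gauge action and the fact that the coefficient algebra embeds. In particular we use no uniqueness theorem, not even the gauge-invariant one, and we never identify an ideal or a quotient as a Cuntz--Pimsner algebra.

The proof rests on two observations. First, local orthonormal bases along the backward orbit of a point $x$ give elements of $\CP(\E)^0$ which are matrix units in all fibers near $x$. This yields the fibers and the continuity of the field at once. Second, the commutator of a function with a monomial can be written down explicitly. The formula shows that $C_0(X)$ is central in $\CP(\E)^0$. For free $\theta$ it also shows that a functional vanishing on such commutators factors through the conditional expectation onto $\CP(\E)^0$. Applied to an extension of a point evaluation, this gives the ideals. Applied to a trace, it gives the tracial state space.

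Each of these devices has a history. The matrix units are a localised form of those used by Cuntz \cite{Cuntz}. Detecting ideals by extending states is the method of Archbold and Spielberg \cite{AS}, and a version for representations appears in \cite{Kwasniewski}. The link between commutators and extensions of states goes back to Archbold, Bunce and Gregson \cite{ABG}. The theorems themselves are Kettner's; our contribution is the shorter route to them.

\subsection{Summary of the paper}
Section \ref{sect:algebra} sets up the algebra and proves three lemmas from its defining relations. Section \ref{sect:fixed} describes the fixed point algebra, see Theorem \ref{thm:fixed}. Section \ref{sect:ideals} describes the ideals in Theorem \ref{thm:ideals} and the tracial states in Proposition \ref{prop:traces}. The space $X$ need not be second countable, and it need not be compact in the statement about traces.

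\section{The Cuntz--Pimsner algebra and its relations}\label{sect:algebra}

\subsection{Partial automorphisms twisted by vector bundles}
Throughout, $X$ is a locally compact Hausdorff space and $\theta:U\to V$ is a \emph{partial automorphism}, that is, a homeomorphism between open subsets of $X$. For $n\geq0$ let $D_{-n}$ be the domain of $\theta^n$ and $D_n$ its range. These sets are open and decrease as $n$ grows, and
\[
D_0=X,\qquad D_{-n-1}=\theta^{-1}(V\cap D_{-n}).
\]
We call $\theta$ \emph{free} if it has no periodic points. A set $W\subset X$ is \emph{invariant} if $\theta(U\cap W)=V\cap W$, and $\theta$ is \emph{minimal} if $\emptyset$ and $X$ are the only invariant open sets.

For open $W\subset X$ we regard $C_0(W)$ as an ideal of $C_0(X)$. Thus if $g\in C_0(D_{-n})$ and $f\in C_0(X)$, then $g\circ\theta^{-n}\in C_0(D_n)$ and $(f\circ\theta^n)g\in C_0(D_{-n})$ are elements of $C_0(X)$.

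Let $\V$ be a locally trivial complex vector bundle over $U$ with a hermitian metric. As in \cite{KettnerI}, its rank $d(y)$ at each $y\in U$ is finite and at least one, and it may depend on $y$. Let $\E=\Gamma_0(\V,\theta)$ be the space of continuous sections vanishing at infinity. It is a $C^*$-correspondence over $C_0(X)$ with
\[
(\xi f)(y)=\xi(y)f(y),\qquad
\langle\xi,\eta\rangle(y)=\langle\xi(y),\eta(y)\rangle,\qquad
(\varphi(f)\xi)(y)=\xi(y)f(\theta(y))
\]
for $y\in U$. The inner product is linear in the second variable and takes values in $C_0(U)$. We write $\Theta_{\xi,\eta}$ for the operator $\zeta\mapsto\xi\langle\eta,\zeta\rangle$.

The Cuntz--Pimsner algebra $\CP(\E)$ is generated by the universal covariant representation of $\E$, which is injective \cite[Proposition 4.11]{Katsura04}. We therefore regard $C_0(X)$ and $\E$ as subsets of $\CP(\E)$. Then $\xi^*\eta=\langle\xi,\eta\rangle$ and $f\xi=\varphi(f)\xi$, and the product $\xi f$ agrees with the module action. Covariance means that
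\begin{equation}\label{eq:covariance}
\varphi(f)=\sum_{i=1}^r\Theta_{\xi_i,\eta_i}\quad\Longrightarrow\quad f=\sum_{i=1}^r\xi_i\eta_i^*
\end{equation}
for $f$ in Katsura's ideal $\varphi^{-1}(\K(\E))\cap(\ker\varphi)^\perp$. Since the fibers of $\V$ are nonzero, every function in $\ker\varphi$ vanishes on $V$. Hence \eqref{eq:covariance} is valid for all $f\in C_0(V)$.

The gauge action $\gamma$ of $\T$ fixes $C_0(X)$ and satisfies $\gamma_z(\xi)=z\xi$ for $\xi\in\E$. We write $B=\CP(\E)^0$ for its fixed point algebra and
\[
\Phi:\CP(\E)\to B,\qquad \Phi(a)=\int_\T\gamma_z(a)\,dz,
\]
for the conditional expectation. Ideals are closed and two-sided unless we say otherwise.

\subsection{Words and local bases}
A \emph{word of length} $n\geq1$ is a product $\xi_1\cdots\xi_n$ in $\CP(\E)$ of elements of $\E$. A word of length $0$ is an element of $C_0(X)$. For words $\mu,\nu$ of equal length we will use the identity
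\begin{equation}\label{eq:inner}
(\mu\xi)^*(\nu\eta)=\xi^*(\mu^*\nu)\eta=\langle\xi,\eta\rangle\,\big((\mu^*\nu)\circ\theta\big)\qquad(\xi,\eta\in\E),
\end{equation}
which holds as soon as $\mu^*\nu$ is known to lie in $C_0(X)$.

\begin{lemma}\label{lem:words}
Let $\mu$ and $\nu$ be words of length $n$. Then
\begin{enumerate}
\item $\mu^*\nu\in C_0(D_{-n})$;
\item $\mu g=(g\circ\theta^{-n})\mu$ for every $g\in C_0(D_{-n})$;
\item $\mu$ lies in the closure of $\mu\, C_0(D_{-n})=C_0(D_n)\,\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\leq1$, parts (i) and (ii) hold by definition. Suppose they hold for $n$. The function in \eqref{eq:inner} vanishes outside $\theta^{-1}(V\cap D_{-n})=D_{-n-1}$, which gives (i) for $n+1$. If $g\in C_0(D_{-n-1})$, then $g\circ\theta^{-1}\in C_0(D_{-n})$ and
\[
\mu\xi g=\mu(g\circ\theta^{-1})\xi=(g\circ\theta^{-n-1})\mu\xi,
\]
which gives (ii) for $n+1$. Finally, if $(u_j)$ is an approximate unit of $C_0(D_{-n})$, then $\norm{\mu-\mu u_j}^2=\norm{(1-u_j)^2\mu^*\mu}\to0$ by (i).
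\end{proof}

If $\mu$ and $\nu$ are words of lengths $n$ and $m$, we call $\mu\nu^*$ a \emph{monomial of degree} $n-m$. By (i), a product of monomials is a monomial. Together with (iii), this shows that monomials span a dense subspace of $\CP(\E)$, and that an approximate unit of $C_0(X)$ is one for $\CP(\E)$. The map $\Phi$ fixes the monomials of degree zero and annihilates the others. Hence the monomials of degree zero span a dense subspace of $B$.

\begin{lemma}\label{lem:basis}
Let $N\subset U$ be open and $y\in N$. There are a function $h\in C_c(N)$, equal to $1$ near $y$, and sections $s_1,\dots,s_{d(y)}\in\E$ such that
\[
s_i^*s_j=\delta_{ij}h\qquad\text{and}\qquad\sum_i s_is_i^*=h\circ\theta^{-1}.
\]
\end{lemma}

\begin{proof}
Shrink $N$ so that $\V|_N$ has continuous sections $v_1,\dots,v_{d(y)}$ forming an orthonormal basis in each fiber. Take $h\in C_c(N)$ positive and equal to $1$ near $y$, and put $s_i=v_ih^{1/2}$. The first relation is clear. The second follows from \eqref{eq:covariance}, because $\sum_i\Theta_{s_i,s_i}\xi=\xi h=\varphi(h\circ\theta^{-1})\xi$ for all $\xi\in\E$.
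\end{proof}

\subsection{Commutators}
Freeness enters the paper only through the next lemma.

\begin{lemma}\label{lem:commutator}
The algebra $C_0(X)$ is central in $B$. If $\theta$ is free and $\rho$ is a bounded linear functional on $\CP(\E)$ with $\rho(fa)=\rho(af)$ for all $f\in C_0(X)$ and $a\in\CP(\E)$, then $\rho=\rho\circ\Phi$.
\end{lemma}

\begin{proof}
Let $\mu$ and $\nu$ be words of lengths $n$ and $m$, and put $k=\max(n,m)$. By Lemma \ref{lem:words}(iii), applied to the longer word, $\mu\nu^*$ lies in the closure of $\mu\,C_0(D_{-k})\,\nu^*$. Take $f\in C_0(X)$ and $g\in C_0(D_{-k})$. Lemma \ref{lem:words}(ii) gives $f\mu g=f(g\circ\theta^{-n})\mu=\mu(f\circ\theta^n)g$, and in the same way $g\nu^*f=(f\circ\theta^m)g\nu^*$. Therefore
\begin{equation}\label{eq:commutator}
[f,\mu g\nu^*]=\mu\,(f\circ\theta^n-f\circ\theta^m)\,g\,\nu^*.
\end{equation}
For $n=m$ the right side is zero, which proves the first assertion.

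Now let $\theta$ be free and $n\neq m$. Then $\theta^n(y)\neq\theta^m(y)$ for all $y\in D_{-k}$, so the functions $(f\circ\theta^n-f\circ\theta^m)g$ have no common zero in $D_{-k}$. Their span is an algebraic ideal of $C_0(D_{-k})$, and is therefore dense. By \eqref{eq:commutator}, $\rho$ vanishes on $\mu\,C_0(D_{-k})\,\nu^*$, and so $\rho(\mu\nu^*)=0$. Thus $\rho$ and $\rho\circ\Phi$ agree on all monomials.
\end{proof}

\section{The fixed point algebra}\label{sect:fixed}

Since $C_0(X)$ is central in $B$ and contains an approximate unit, $B$ is a $C_0(X)$-algebra. Its \emph{fiber} $B_x$ is the quotient by the ideal generated by $C_0(X\setminus\{x\})$, and $b_x$ denotes the image of $b\in B$. In any $C_0(X)$-algebra one has $(fb)_x=f(x)b_x$, and the function $x\mapsto\norm{b_x}$ is upper semicontinuous, vanishes at infinity and has supremum $\norm{b}$; see \cite[Proposition C.10]{Williams}. The algebra is called \emph{continuous} if all these functions are continuous.

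If $f\in C_0(X)$ and $f(x)=1$, then $f_x$ is a unit for $B_x$. This unit is nonzero. Otherwise we would have $u_jf\to f$ for an approximate unit $(u_j)$ of $C_0(X\setminus\{x\})$, forcing $f(x)=0$.

\begin{theorem}[{\cite[Theorem 3.28]{KettnerI}}]\label{thm:fixed}
The fixed point algebra $B$ is a continuous $C_0(X)$-algebra. For $x\in D_n$ put
\[
A_n(x)=M_{d(\theta^{-1}(x))}\otimes\dots\otimes M_{d(\theta^{-n}(x))},\qquad A_0(x)=\C.
\]
If $x\in D_n\setminus D_{n+1}$, then $B_x\cong A_n(x)$. If $x\in\bigcap_{n\geq0}D_n$, then $B_x$ is the inductive limit of the algebras $A_n(x)$ under the maps $T\mapsto T\otimes1$. In particular, every fiber is unital and simple.
\end{theorem}

\begin{proof}
Fix $x\in X$, and choose a real function $h_0\in C_c(X)$ equal to $1$ near $x$. For each $k\geq1$ with $x\in D_k$, apply Lemma \ref{lem:basis} at the point $\theta^{-k}(x)$ with $N=D_{-k}$, and call the results $h_k$ and $s^{(k)}_i$. Let $n\geq0$ be such that $x\in D_n$. For multi-indices $\alpha=(i_1,\dots,i_n)$ and $\beta$ of length $n$ put
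\[
s_\alpha=h_0\,s^{(1)}_{i_1}\cdots s^{(n)}_{i_n},\qquad e_{\alpha,\beta}=s_\alpha s_\beta^*\in B.
\]
Let $\sigma_n:A_n(x)\to B$ be the linear map sending the standard matrix units to the $e_{\alpha,\beta}$. The set
\[
O_n=\{y\in D_n: h_k(\theta^{-k}(y))=1\text{ for }0\leq k\leq n\}
\]
is a neighborhood of $x$.

\emph{Matrix units.} By Lemma \ref{lem:words}(i) and (ii), any words $\kappa,\lambda,\mu,\nu$ of length $n$ satisfy
\begin{equation}\label{eq:product}
(\kappa\lambda^*)_y\,(\mu\nu^*)_y=(\lambda^*\mu)(\theta^{-n}(y))\cdot(\kappa\nu^*)_y\qquad(y\in D_n).
\end{equation}
Induction with \eqref{eq:inner} gives $(s_\alpha^*s_\beta)(\theta^{-n}(y))=\delta_{\alpha\beta}$ for $y\in O_n$. Hence $T\mapsto\sigma_n(T)_y$ is a $*$-homomorphism for each $y\in O_n$. If $x\in D_{n+1}$, then $h_{n+1}\circ\theta^{-1}\in C_0(D_{-n})$, and Lemmas \ref{lem:basis} and \ref{lem:words}(ii) give
\[
\sum_i e_{\alpha i,\beta i}=s_\alpha(h_{n+1}\circ\theta^{-1})s_\beta^*=(h_{n+1}\circ\theta^{-n-1})\,e_{\alpha,\beta}.
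\]
In other words,
\begin{equation}\label{eq:nested}
\sigma_{n+1}(T\otimes1)_y=\sigma_n(T)_y\qquad(y\in O_{n+1}).
\end{equation}
As $\sigma_0(1)=h_0^2$, it follows that $\sigma_n(1)_y=1\neq0$ for $y\in O_n$. Since $A_n(x)$ is simple, we conclude that
\begin{equation}\label{eq:isometric}
\norm{\sigma_n(T)_y}=\norm{T}\qquad(y\in O_n).
\end{equation}

\emph{The fiber at $x$.} Let $\mu$ and $\nu$ be words of the same length $n$. If $x\notin D_n$, then $(\mu\nu^*)_x=0$ by Lemma \ref{lem:words}(iii). If $x\in D_n$, then
\[
(\mu\nu^*)_x=\sum_{\alpha,\beta}(s_\alpha s_\alpha^*)_x\,(\mu\nu^*)_x\,(s_\beta s_\beta^*)_x,
\]
which lies in $\sigma_n(A_n(x))_x$ by \eqref{eq:product}. So the union of the subalgebras $\sigma_n(A_n(x))_x$, taken over all $n$ with $x\in D_n$, is dense in $B_x$. By \eqref{eq:nested} and \eqref{eq:isometric}, the fiber $B_x$ is as claimed.

\emph{Continuity at $x$.} Given $b\in B$ and $\varepsilon>0$, choose $n$ and $T\in A_n(x)$ with $\norm{(b-\sigma_n(T))_x}<\varepsilon$. By upper semicontinuity the same inequality holds at all $y$ near $x$. By \eqref{eq:isometric}, $\norm{b_y}$ is then within $\varepsilon$ of the constant $\norm{T}$ on a neighborhood of $x$.
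\end{proof}

\section{Ideals and tracial states}\label{sect:ideals}

\subsection{Ideals}
For an open set $W\subset X$ let $I(W)$ be the closed linear span of $\CP(\E)C_0(W)$. By Cohen's factorization theorem it equals the set $\CP(\E)C_0(W)$ of products. The following lemma does not need freeness.

\begin{lemma}\label{lem:invariant}
Let $W\subset X$ be open. If $W$ is invariant, then $I(W)$ is a gauge-invariant ideal and $I(W)\cap C_0(X)=C_0(W)$. Conversely, if $J\cap C_0(X)=C_0(W)$ for some ideal $J$ of $\CP(\E)$, then $W$ is invariant.
\end{lemma}

\begin{proof}
Let $W$ be invariant. Every section in $\E C_0(W)$ or $C_0(W)\E$ vanishes outside $U\cap W=\theta^{-1}(V\cap W)$. Any section $\zeta$ vanishing there is a limit of sections $\zeta g=(g\circ\theta^{-1})\zeta$ with $g\in C_0(U\cap W)$. Hence $\E C_0(W)$ and $C_0(W)\E$ have the same closed span. Taking adjoints, the same holds with $\E^*$ in place of $\E$. Therefore $I(W)$ is also the closed span of $C_0(W)\CP(\E)$, so it is an ideal. It is clearly gauge invariant and contains $C_0(W)$. If $f\in I(W)\cap C_0(X)$, then $fu_j\to f$ for an approximate unit $(u_j)$ of $C_0(W)$, and so $f\in C_0(W)$.

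Conversely, suppose that $J\cap C_0(X)=C_0(W)$. For $y\in U$ and $h,s_i$ as in Lemma \ref{lem:basis}, we have
\[
h\in J\iff s_1,\dots,s_{d(y)}\in J\iff h\circ\theta^{-1}\in J.
\]
Taking $N=U\cap W$ shows that $y\in W$ implies $\theta(y)\in W$. Taking $N=\theta^{-1}(V\cap W)$ shows the reverse implication.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.16]{KettnerI}}]\label{thm:ideals}
If $\theta$ is free, then $W\mapsto I(W)$ is a bijection from the invariant open subsets of $X$ onto the ideals of $\CP(\E)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:invariant} the map is well defined and injective. Let $J$ be an ideal and write $J\cap C_0(X)=C_0(W)$. Then $W$ is invariant and $I(W)\subset J$. We must show that $J\subset I(W)$.

Fix $x\in X\setminus W$. Evaluation at $x$ is a state on the subalgebra $C_0(X)/C_0(W)$ of $\CP(\E)/J$. Extending it, we obtain a state $\rho$ on $\CP(\E)$ with $\rho(J)=0$ and $\rho(f)=f(x)$ for $f\in C_0(X)$. In the unitization we have $\rho(|f-f(x)1|^2)=0$, so the Cauchy--Schwarz inequality gives
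\[
\rho(fa)=f(x)\rho(a)=\rho(af)\qquad(a\in\CP(\E)).
\]
It follows that $\rho|_B$ factors through a state $\rho_x$ on $B_x$, and that $\rho=\rho\circ\Phi$ by Lemma \ref{lem:commutator}. Since $\Phi$ is a $B$-bimodule map, $\Phi(J)_x=\{\Phi(a)_x:a\in J\}$ is an algebraic ideal of $B_x$. It is annihilated by $\rho_x$, so it does not contain $1$. But $B_x$ is unital and simple by Theorem \ref{thm:fixed}, and hence $\Phi(J)_x=0$.

Now let $a\in J$ and put $b=\Phi(a^*a)$. We have just shown that for $\varepsilon>0$ the compact set $\{x:\norm{b_x}\geq\varepsilon\}$ lies in $W$. If $f\in C_c(W)$ equals $1$ on this set and $0\leq f\leq1$, then $\norm{b-bf}\leq\varepsilon$. Hence $b\in I(W)$. The gauge action descends to $\CP(\E)/I(W)$, and there the image of $a^*a$ is a positive element whose average over $\T$ is zero. This image must itself be zero, so $a\in I(W)$.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.17]{KettnerI}}]
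For free $\theta$, simplicity of $\CP(\E)$ is equivalent to minimality of $\theta$.
\end{corollary}

\subsection{Tracial states}
For a Radon probability measure $\omega$ on $X$, let $\tau_\omega$ be the corresponding state on $C_0(X)$. We call $\omega$ \emph{invariant} if $\omega(\theta^{-1}(Y))=\omega(Y)$ for all Borel sets $Y\subset V$. Equivalently, $\tau_\omega(g\circ\theta^{-1})=\tau_\omega(g)$ for all $g\in C_0(U)$. The set $M^1_\theta(X)$ of invariant measures and the set $T(\CP(\E))$ of tracial states both carry the weak* topology. For compact $X$, the following is \cite[Proposition 4.23]{KettnerI}.

\begin{proposition}\label{prop:traces}
Let $\V$ be a line bundle. Then $B=C_0(X)$, and $\tau_\omega\circ\Phi$ is a tracial state for each $\omega\in M^1_\theta(X)$. If $\theta$ is free, then $\omega\mapsto\tau_\omega\circ\Phi$ is an affine homeomorphism from $M^1_\theta(X)$ onto $T(\CP(\E))$.
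\end{proposition}

\begin{proof}
In a line bundle $\xi\langle\eta,\zeta\rangle=\zeta\langle\eta,\xi\rangle$. Thus $\Theta_{\xi,\eta}=\varphi(\langle\eta,\xi\rangle\circ\theta^{-1})$, and \eqref{eq:covariance} gives
\[
\xi\eta^*=(\eta^*\xi)\circ\theta^{-1}\qquad(\xi,\eta\in\E).
\]
By induction on the length, every monomial of degree zero lies in $C_0(X)$, so $B=C_0(X)$. The functions $\eta^*\xi$ span an algebraic ideal of $C_0(U)$ with no common zero in $U$, which is therefore dense. Hence $\omega$ is invariant if and only if
\begin{equation}\label{eq:trace}
\tau_\omega(\xi\eta^*)=\tau_\omega(\eta^*\xi)\qquad\text{for all }\xi,\eta\in\E.
\end{equation}

Let $\omega$ be invariant and put $\tau=\tau_\omega\circ\Phi$. The elements $c$ with $\tau(ca)=\tau(ac)$ for all $a\in\CP(\E)$ form a $C^*$-subalgebra. It contains $C_0(X)$, because $\Phi$ is a bimodule map onto this commutative algebra. To see that it contains each $\xi\in\E$, let $a$ be a monomial. Both $\tau(\xi a)$ and $\tau(a\xi)$ vanish unless $a$ has degree $-1$. In that case $a\in B\E^*\subset\E^*$, and they agree by \eqref{eq:trace}. So $\tau$ is tracial.

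Finally, let $\theta$ be free and let $\tau$ be any tracial state. Its restriction to $C_0(X)$ is a state $\tau_\omega$, and $\omega$ is invariant by \eqref{eq:trace}. Lemma \ref{lem:commutator} gives $\tau=\tau_\omega\circ\Phi$. Thus restriction to $C_0(X)$ and composition with $\Phi$ are mutually inverse. Both maps are affine and weak* continuous.
\end{proof}

\end{document}
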